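# Exact Γ-limits of the Brezis–Seeger–Van Schaftingen–Yung functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weak-type functionals of Brezis, Seeger, Van Schaftingen and Yung Γ-converge to a multiple of the Sobolev energy or of the total variation. In the range where the constant is positive, its value was known only for $\gamma=-p$. We compute it for $p=1$, all $\gamma>0$ and all dimensions $N\ge6$. For $1<p\le2$, $\gamma>0$ and $N\ge3p+3$, we prove that the Γ-limit equals the pointwise limit if and only if $\gamma\ge 2p/(p-1)$. For every $p>1$, the two limits agree when $N\ge6$ and $|\gamma|$ is large, and they never agree when $N\le2$.

## 1. Introduction

Let $p\ge1$ and $\gamma\in(-\infty,-1]\cup(0,\infty)$. For an open set $\Omega\subset\mathbb R^N$, put
$$F_\lambda(u,\Omega)=\lambda^p\iint_{\Omega\times\Omega}\mathbf 1\big\{|u(y)-u(x)|>\lambda|y-x|^{1+\gamma/p}\big\}\,|y-x|^{\gamma-N}\,dx\,dy .$$
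Limits are taken as $\lambda\to\infty$ if $\gamma>0$, and as $\lambda\to0$ if $\gamma<0$. The family was introduced in [3]. The case $\gamma=N$ is the weak-$L^p$ functional of [4], whose Γ-limit is the subject of Brezis' Open Problem 9.3 in [2]. Write
$$C_{N,p}=\int_{\mathbb S^{N-1}}|\theta_1|^p\,d\mathcal H^{N-1}(\theta).$$

### Known results

For $p>1$, the pointwise limit on $\dot W^{1,p}(\mathbb R^N)$ is $\frac{C_{N,p}}{|\gamma|}\int|\nabla u|^p$ [3]. For $p=1$ and $\gamma>0$, jumps are cheaper than gradients, and the relaxation of the pointwise lower limit is $\frac{C_{N,1}}{\gamma+1}|Du|$ [8, 11].

The existence of the Γ-limit was proved by Nguyen [10] for $\gamma=-p$, and by Lin, Yang, Yang, Yuan and Zhang in general.

**Theorem A** ([9, Theorems 1.3 and 1.5]). *There is $K=K(N,p,\gamma)>0$ such that, on every bounded Lipschitz domain, $F_\lambda$ Γ-converges in $L^p$ to $K\int|\nabla u|^p$ if $p>1$, and to $K|Du|$ if $p=1$. The same holds in $L^1_{\rm loc}(\mathbb R^N)$ unless $(N,p,\gamma)=(1,1,-1)$. If $Q$ is the unit cube and $\ell(x)=x_1$, then $K$ is the infimum of $\liminf_j F_{\lambda_j}(u_j,Q)$ over all $\lambda_j$ tending to the relevant limit and all $u_j\to\ell$ in $L^p(Q)$.*

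Antonucci, Gobbino, Migliorini and Picenni [1] computed $K$ for $\gamma=-p$. In that case it is strictly smaller than the pointwise constant. For other $\gamma$, only bounds were known. For $\gamma>0$, Gobbino and Picenni [6] proved $K\ge C_{N,p}\log 2/(2^{\gamma+1}-1)$. For lower bounds when $\gamma<0$, see [9, 12].

Whether the Γ-limit agrees with the (relaxed) pointwise limit was asked in [6]. Picenni [12, Open problems 3–5] calls this the most relevant problem on the asymptotics of these functionals. To our knowledge it had not been decided for any $\gamma\ne-p$ in the range above.

### New results

For $p>1$ let $p'=p/(p-1)$.

**Theorem 1.** *Let $p=1$. If $N\ge6$, then for every $\gamma>0$*
$$K(N,1,\gamma)=\frac{C_{N,1}}{\gamma+1}.$$
*If $N=1$ and $\gamma\ge2$, then $K(1,1,\gamma)<C_{1,1}/(\gamma+1)$.*

**Theorem 2.** *Let $1<p\le2$, $N\ge3p+3$ and $\gamma>0$. Then*
$$K(N,p,\gamma)=\frac{C_{N,p}}{\gamma}\quad\Longleftrightarrow\quad\gamma\ge2p'.$$

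**Theorem 3.** *For every $p>1$ there is $\gamma_0(p)$ such that $K(N,p,\gamma)=C_{N,p}/|\gamma|$ whenever $N\ge6$ and $|\gamma|\ge\gamma_0(p)$.*

**Theorem 4.** *Let $p>1$. Then $K(N,p,\gamma)<C_{N,p}/|\gamma|$ in each of the following cases:*

- *$0<\gamma<2p'$ and $N$ is arbitrary;*
- *$N\le2$ and $\gamma$ is arbitrary.*

Thus each of the three formulas proposed in [12] is true in some dimensions and false in others. For Brezis' case $\gamma=N$, we obtain the constant $C_{N,1}/(N+1)$ when $p=1$ and $N\ge6$. For each $p>1$ we obtain $C_{N,p}/N$ in all large dimensions. For $p=2$ this last formula holds when $N\ge9$ and fails when $N\le3$.

### Method

The bounds in [1, 6, 12] are proved by restricting $F_\lambda$ to lines. Our counterexamples for $N=1$ show that this cannot prove the theorems above.

We use instead a Fourier inequality that is valid in high dimension. It replaces the average over increments on a sphere by an average over increments on segments, and it is an equality for functions of $x_1$ alone. On segments, the triangle inequality and Jensen's inequality give sharp bounds. The use of an auxiliary kernel with a Fourier sign condition is in the spirit of the linear programming bounds of [5].

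## 2. A periodic cell formula

Let $\sigma$ be the uniform probability measure on $\mathbb S^{N-1}$, and let $\Delta_hu(x)=u(x+h)-u(x)$. Put $b=1+\gamma/p$. When $b\neq0$, put
$$\varepsilon=1/b,\qquad \eta=1-\varepsilon,\qquad q=\gamma/b=p\eta .$$

A *competitor* is a function $u=\ell+\phi$, where $\phi$ is bounded, Borel and $L\mathbb Z^N$-periodic for some $L>0$. Let $\langle\cdot\rangle$ denote the mean in $x$ over a period, so that $\langle\Delta_hu\rangle=h_1$. Define
$$P(h,s)=\big\langle\mathbf 1\{|\Delta_hu|>s\}\big\rangle,\qquad e(u)=\int_0^\infty r^{\gamma-1}\int P(r\theta,r^b)\,d\sigma(\theta)\,dr .$$
Then $P(-h,s)=P(h,s)$ and $|\mathbb S^{N-1}|\,e(\ell)=C_{N,p}/|\gamma|$.

**Lemma 5.** *$K=|\mathbb S^{N-1}|\inf e(u)$, where the infimum is over all competitors.*

*Proof.* Put $\delta=\lambda^{-p/\gamma}$, which tends to $0$. If $u$ is a competitor, then $u_\delta(x)=\delta u(x/\delta)$ tends uniformly to $\ell$. By scaling and periodicity,
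$$F_\lambda(u_\delta,Q)=\delta^NF_1(u,Q/\delta)\le|\mathbb S^{N-1}|e(u)+o(1).$$
This proves "$\le$".

Conversely, let $u_\lambda\to\ell$ in $L^p(Q)$ along a sequence. Let $d$ be the distance to $\partial Q+\mathbb Z^N$. On $Q$ put
$$v_\lambda=\min\{\max\{u_\lambda,\ell-d\},\ell+d\},$$
and extend $v_\lambda-\ell$ periodically. The set $E_\lambda=\{x\in Q:v_\lambda\ne u_\lambda\}$ has measure $o(1)$.

If $x,x+h\in Q$, then $|\Delta_hv_\lambda(x)|\le\max\{|\Delta_hu_\lambda(x)|,2|h|\}$. If $x\in Q$ and $x+h\notin Q$, then $d(x)+d(x+h)\le|h|$, so $|\Delta_hv_\lambda(x)|\le2|h|$. Let
$$dm_\lambda=\lambda^p|h|^{\gamma-N}\mathbf 1\{2|h|>\lambda|h|^b\}\,dh.$$
The competitor $w_\lambda(x)=v_\lambda(\delta x)/\delta$ therefore satisfies
$$|\mathbb S^{N-1}|e(w_\lambda)\le F_\lambda(u_\lambda,Q)+\int\big(2|E_\lambda|+|Q\setminus(Q-h)|\big)\,dm_\lambda(h).$$
The measure $m_\lambda$ is the image of the finite measure $m_1$ under $h\mapsto\delta h$. Hence the last integral tends to $0$. ∎

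Given a competitor and $\tau\in\mathbb R$, expand $e^{i\tau\phi(x)}=\sum_\xi c_\xi(\tau)e^{i\xi\cdot x}$. Put $\mu_\tau=\sum_\xi|c_\xi(\tau)|^2\delta_\xi$. By Parseval's identity, $\mu_\tau$ is a probability measure and
$$\langle e^{i\tau\Delta_hu}\rangle=\int e^{ih\cdot(\tau e_1+\xi)}\,d\mu_\tau(\xi).\tag{1}$$

Let $j_n(|\xi|)$ be the Fourier transform of the uniform probability measure on $\mathbb S^{n-1}$. We use the following classical facts [14]. First, $j_n'(\rho)=-\frac\rho n j_{n+2}(\rho)$. Second, $j_n$ and its derivatives are $O(\rho^{-(n-1)/2})$ at infinity. Third,
$$\int_0^\infty j_n(\rho)\rho^{2\zeta-1}d\rho=2^{2\zeta-1}\frac{\Gamma(n/2)\Gamma(\zeta)}{\Gamma(n/2-\zeta)}\qquad\Big(0<\zeta<\frac{n-1}4\Big).\tag{2}$$

## 3. From spheres to segments

In this section $1\le p\le2$, $\gamma>0$ and $N\ge3p+3$. In particular $0<\varepsilon<1$.

Let $V$ be the span of $e_1$ and a uniformly random $(N-3)$-dimensional subspace of $e_1^\perp$. Let $\sigma_V$ be the uniform probability measure on the unit sphere of $V$. Let $\nu$ be the average over $V$ of the probability measures $(N-2)\theta_1^2\,d\sigma_V(\theta)$.

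Let $\omega$ be the law of $t\theta$, where $\theta$ has law $\nu$ and $t$ is independent and uniform in $[0,1]$. Replacing $\sigma$ by $\omega$ in the definition of $e(u)$ gives $\int e_\theta(u)\,d\nu(\theta)$, where
$$e_\theta(u)=\int_0^\infty r^{\gamma-2}\int_0^rP(h\theta,r^b)\,dh\,dr .$$

**Proposition 6.** *The first coordinate has the same law under $\omega$ and under $\sigma$. Moreover, every competitor satisfies*
$$e(u)\ge\int e_\theta(u)\,d\nu(\theta).$$

The proof needs two lemmas.

**Lemma 7.** *Write $\xi=(\xi_1,\xi')$ and $\rho_y=(\xi_1^2+y|\xi'|^2)^{1/2}$. Then*
$$\hat\omega(\xi)-\hat\sigma(\xi)=\frac{|\xi'|^2}{2N}\int_0^1y^{(N-3)/2}\,W(\rho_y)\,dy,\tag{3}$$
*where*
$$W(\rho)=j_{N+2}(\rho)+(N-3)\int_0^1t^2j_{N+2}(t\rho)\,dt.$$

*Proof.* The projection of $\xi$ on $V$ has length $\rho=\rho_Y$. Here $Y$ has the beta law with parameters $(\frac{N-3}2,1)$, so $\operatorname{Prob}(Y\le y)=y^{(N-3)/2}$.

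For fixed $V$, the Fourier transform of $(N-2)\theta_1^2\,d\sigma_V$ is
$$-(N-2)\,\partial_{\xi_1}^2j_{N-2}(\rho)=j_N(\rho)+\frac{\xi_1^2}{\rho}j_N'(\rho)=\frac{d}{d\rho}\big(\rho j_N(\rho)\big)+\frac{Y|\xi'|^2}{N}j_{N+2}(\rho).$$
Replace $\xi$ by $t\xi$ and average over $t$ and $V$. This gives
$$\hat\omega(\xi)=\mathbb E\,j_N(\rho_Y)+\frac{(N-3)|\xi'|^2}{2N}\int_0^1y^{(N-3)/2}\int_0^1t^2j_{N+2}(t\rho_y)\,dt\,dy .$$
Since $\frac d{dy}j_N(\rho_y)=-\frac{|\xi'|^2}{2N}j_{N+2}(\rho_y)$, integration by parts yields
$$\mathbb E\,j_N(\rho_Y)=j_N(|\xi|)+\frac{|\xi'|^2}{2N}\int_0^1y^{(N-3)/2}j_{N+2}(\rho_y)\,dy.$$
The two identities give (3). ∎

The restrictions on $p$ and $N$ are used in the next lemma.

**Lemma 8.** *Let $g(s)=s^{q+2\varepsilon-1}W(s^\varepsilon)$. There is a positive measure $\Pi$ on $(0,\infty)$, with $\int t^z\,d\Pi<\infty$ for some $z\in(0,1)$, such that*
$$g(s)=\int\sin(ts)\,d\Pi(t)\qquad(s>0).$$

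*Proof.* **Step 1: Mellin transforms.** Let $0<\zeta<\frac12$. By (2) and the identity $1+\frac{N-3}{3-2\zeta}=\frac{N/2-\zeta}{3/2-\zeta}$,
$$\int_0^\infty W(\rho)\rho^{2\zeta-1}d\rho=\frac{2^{2\zeta-1}\,\Gamma(\frac N2+1)\,\Gamma(\zeta)}{(\frac32-\zeta)\,\Gamma(\frac N2-\zeta)} .\tag{4}$$
The integral converges absolutely. Put
$$\kappa=1-\tfrac p2,\quad c=\tfrac{p+1}2,\quad n=\tfrac N2-\kappa,\quad X=\zeta-\kappa,\quad z=p-1-2\varepsilon X .$$
The hypothesis on $N$ says that $n\ge2p+\frac12$. Since $\frac{1-z}2=\eta\kappa+\varepsilon\zeta$, we have $0<z<1$.

The integral $\int_0^\infty g(s)s^{-z-1}ds$ equals $\varepsilon^{-1}$ times (4). Also
$$\int_0^\infty s^{-z-1}\sin s\,ds=\sqrt\pi\,2^{-z-1}\frac{\Gamma(\frac{1-z}2)}{\Gamma(1+\frac z2)} .$$
Up to a positive constant and an exponential in $X$, the quotient of these two Mellin transforms is
$$M(X)=\frac{\Gamma(\kappa+X)\,\Gamma(c-\varepsilon X)}{(c-X)\,\Gamma(n-X)\,\Gamma(\kappa+\varepsilon X)},\qquad -\kappa<X<\tfrac12-\kappa .$$

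Let $\mathcal L$ be the class of functions on this interval of the form $\int_{\mathbb R}e^{Xy}\,dm(y)$, with $m$ a positive measure. It is closed under products.

It suffices to show that $M\in\mathcal L$. Indeed, the quotient then equals $\int t^z\,d\Pi(t)$ for a positive measure $\Pi$ and all $z$ in an open subinterval of $(0,1)$. By Fubini's theorem, the continuous functions $g$ and $\int\sin(ts)\,d\Pi(t)$ have the same Mellin transform there, so they coincide.

We factor $M=\eta M_0M_1M_2$, where
$$M_0=\frac{\Gamma(\frac p2+\eta X)\,\Gamma(\eta c-\eta X)}{\Gamma(\frac12+\eta c-\eta X)\,\Gamma(\frac p2+2\eta c-\eta X)},\qquad M_1=\frac{\Gamma(\kappa+X)}{\Gamma(\kappa+\varepsilon X)\,\Gamma(\frac p2+\eta X)},$$
$$M_2=\frac{\Gamma(\frac12+\eta c-\eta X)}{\Gamma(1+\eta c-\eta X)}\cdot\frac{\Gamma(c-\varepsilon X)\,\Gamma(\frac p2+2\eta c-\eta X)}{\Gamma(n-X)} .$$
All arguments of $\Gamma$ are positive on our interval.

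**Step 2: $M_0\in\mathcal L$.** The Weber–Schafheitlin formula [14, §13.41] states that, for $0<\beta<2m+1$,
$$\int_0^\infty J_m(t)^2\,t^{-\beta}dt=\frac{\Gamma(\frac\beta2)\,\Gamma(m+\frac{1-\beta}2)}{2\sqrt\pi\,\Gamma(\frac{1+\beta}2)\,\Gamma(m+\frac{1+\beta}2)} .$$
Take $m=\frac{p-1}2+\eta c$ and $\beta=2\eta(c-X)$. The right side is then $M_0/(2\sqrt\pi)$, and the left side belongs to $\mathcal L$. Squared Bessel functions are used for a similar purpose in [7].

**Step 3: a standard criterion.** Let $f(X)=\prod_i\Gamma(a_i+\alpha_iX)^{\pm1}$, with all $\alpha_i>0$. Where the arguments are positive, the integral formula for the trigamma function gives
$$(\log f)''(X)=\int_0^\infty e^{-Xx}\,xR(x)\,dx,\qquad R(x)=\sum_i\pm\frac{e^{-a_ix/\alpha_i}}{1-e^{-x/\alpha_i}} .$$
If $R\ge0$, then $f$ is the two-sided Laplace transform of a positive measure. To see this, fix an admissible $X_1$. Up to an affine function, $\log f(X)$ equals
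$$\int_0^\infty\big(e^{-(X-X_1)x}-1+(X-X_1)x\big)\,e^{-X_1x}R(x)\frac{dx}x .$$
By the Lévy–Khintchine formula [13, Theorems 8.1 and 25.17], this is the logarithm of the Laplace transform of a probability measure, evaluated at $X-X_1$.

**Step 4: $M_1\in\mathcal L$.** Here $R(x)=A(x)-A(x/\varepsilon)-B(x/\eta)$, where
$$A(x)=\frac{e^{(p-1)x/2}}{2\sinh(x/2)},\qquad B(x)=\frac{e^{-(p-1)x/2}}{2\sinh(x/2)} .$$
Since $1\le p\le2$, both $A-B=\sinh(\frac{(p-1)x}2)/\sinh\frac x2$ and $xB(x)$ are nonincreasing. Hence
$$R(x)\ge B(x)-B(x/\varepsilon)-B(x/\eta)\ge(1-\varepsilon-\eta)B(x)=0 .$$

**Step 5: $M_2\in\mathcal L$.** Suppose first that $\eta\le\frac12$. Then $n_0:=c+\frac p2+2\eta c\le\frac{3p}2+1\le n$. The function $M_2$ is the product of
$$\frac{\Gamma(\frac12+\eta c-\eta X)}{\Gamma(1+\eta c-\eta X)},\qquad\frac{\Gamma(c-\varepsilon X)\,\Gamma(\frac p2+2\eta c-\eta X)}{\Gamma(n_0-X)},\qquad\frac{\Gamma(n_0-X)}{\Gamma(n-X)} .$$
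Each factor is either $1$ or a positive multiple of an Euler beta integral, so it belongs to $\mathcal L$.

Now let $\eta>\frac12$. We apply Step 3 in the variable $-X$. With $v=x/\varepsilon$ and $t=x/\eta$, we have $R=R_1+R_2-R_3$, where
$$R_1=\frac{e^{-cv}}{1-e^{-v}},\qquad R_2=\frac{e^{-cx}(e^{-t/2}-e^{-t})+e^{-2cx-pt/2}}{1-e^{-t}},\qquad R_3=\frac{e^{-nx}}{1-e^{-x}} .$$
Put $\alpha=(p-1)(\eta-\frac12)\ge0$. Then
$$c=1+\alpha+(p-1)\varepsilon,\qquad(2p-c)\eta\ge\alpha+\tfrac12,\qquad(2p-2c)\eta-\tfrac p2=\alpha-\tfrac12 .$$
Using $\frac1v-\frac12\le\frac1{e^v-1}\le\frac1v$, we obtain
$$e^{2px}R_1\ge\frac{e^{-\alpha v}}{e^v-1}\ge\frac1v-\frac12-\alpha,\qquad e^{2px}R_2\ge\frac{e^{\alpha t}}{1-e^{-t}}\ge\frac1t+\frac12+\alpha .$$
Finally, $n\ge2p+\frac12$ gives
$$e^{2px}R_3\le\frac1{2\sinh(x/2)}\le\frac1x=\frac1v+\frac1t.$$
Thus $R\ge0$. ∎

*Proof of Proposition 6.* The first claim is (3) with $\xi'=0$.

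For $a,t,\tau>0$ we have
$$\int_0^\infty e^{-as^2}\sin(ts)\sin(\tau s)\,ds=\frac14\sqrt{\frac\pi a}\Big(e^{-(t-\tau)^2/4a}-e^{-(t+\tau)^2/4a}\Big)\ge0 .$$
By Lemma 7, $s\mapsto s^{q-1}(\hat\omega-\hat\sigma)(s^\varepsilon\xi)$ is a positive mixture of dilates of $g$. Lemma 8 therefore gives, for all $\xi$, all $\tau\ne0$ and all $a>0$,
$$\int_0^\infty e^{-as^2}\,\frac{\sin\tau s}{\tau}\,s^{q-1}(\hat\omega-\hat\sigma)(s^\varepsilon\xi)\,ds\ge0.\tag{5}$$

Let $G$ be a standard Gaussian variable and let $\delta>0$. By Fourier inversion,
$$P_\delta(h,s):=\big\langle\operatorname{Prob}(|\Delta_hu+\delta G|>s)\big\rangle=1-\int_{\mathbb R}\frac{\sin\tau s}{\pi\tau}\,e^{-\delta^2\tau^2/2}\,\langle e^{i\tau\Delta_hu}\rangle\,d\tau .$$
Insert (1) and apply (5). Fubini's theorem applies because $|\sin(\tau s)/\tau|\le s$. For every $k>1$ we obtain
$$\int_0^\infty e^{-as^2}s^{q-1}\int P_\delta(s^\varepsilon h,ks)\,d(\sigma-\omega)(h)\,ds\ge0 .$$

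For all but countably many $k$, the set $\{(x,h,s):|\Delta_{s^\varepsilon h}u(x)|=ks\}$ is null for $dx\,d(\sigma+\omega)\,ds$. For such $k$, let $\delta\to0$, using dominated convergence. Then let $a\downarrow0$ and $k\downarrow1$, using monotone convergence separately for $\sigma$ and $\omega$. The substitution $s=r^b$ gives the result. ∎

## 4. The exact constants

### Theorem 1 for $N\ge6$

Here $p=1$ and $b=\gamma+1$. Fix a competitor $u$ and a direction $\theta$, and put
$$f(r,s)=r^{-2}\int_0^rP(h\theta,s)\,dh,\qquad\text{so that}\qquad b\,e_\theta(u)=\int_0^\infty f(s^\varepsilon,s)\,ds .$$
For each $S>0$, the function
$$U(h)=\int_0^SP(h\theta,s)\,ds=\big\langle\min\{|\Delta_{h\theta}u|,S\}\big\rangle$$
is subadditive. Integrating $U(r)\le U(h)+U(r-h)$ over $0<h<r$ gives
$$\int_0^S\partial_rf(r,s)\,ds=r^{-3}\Big(rU(r)-2\int_0^rU(h)\,dh\Big)\le0 .$$
Since $|\partial_rf|\le2r^{-2}$ and $b>1$, Fubini's theorem yields
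$$\int_0^{R^b}\big(f(R,s)-f(s^\varepsilon,s)\big)\,ds=\int_0^R\int_0^{r^b}\partial_rf(r,s)\,ds\,dr\le0 .$$
Choose $R$ with $R^b\ge R+2\|\phi\|_\infty$. Then
$$b\,e_\theta(u)\ge\int_0^{R^b}f(R,s)\,ds=R^{-2}\int_0^R\langle|\Delta_{h\theta}u|\rangle\,dh\ge\frac{|\theta_1|}2 .$$
By Proposition 6,
$$b\,e(u)\ge\int\frac{|\theta_1|}2\,d\nu=\int|h_1|\,d\omega=\int|\theta_1|\,d\sigma .$$

Equality holds for the staircase $u=L\lfloor x_1/L\rfloor$ with $L^\gamma\ge2$. Indeed, if $|h|\ge L$, then $|\Delta_hu|\le2|h|\le|h|^b$. If $|h|<L$, then $|\Delta_hu|$ equals $L$ on a fraction $|h_1|/L$ of the period and vanishes elsewhere. Hence
$$e(u)=\frac1L\int_0^{L^{1/b}}r^\gamma\,dr\int|\theta_1|\,d\sigma=\frac1b\int|\theta_1|\,d\sigma.$$
Lemma 5 gives $K=C_{N,1}/(\gamma+1)$. ∎

### Theorem 2

Let $\gamma\ge2p'$. This is equivalent to $\gamma\ge b+1$, that is, to $q\ge1+\varepsilon$. By Tonelli's theorem,
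$$e_\theta(u)=\int_0^\infty\langle\Psi_h(\Delta_{h\theta}u)\rangle\,dh,\qquad\Psi_h(z)=\varepsilon\int_0^{|z|}s^{q-1-\varepsilon}\,\mathbf 1\{s>h^b\}\,ds .$$
The last integrand is nonnegative and nondecreasing in $s$, so $\Psi_h$ is convex. Jensen's inequality gives $e_\theta(u)\ge e_\theta(\ell)$. By Proposition 6,
$$e(u)\ge\int e_\theta(\ell)\,d\nu=e(\ell).$$
The equality holds because $\Delta_h\ell=h_1$ has the same law under $\omega$ and $\sigma$. Lemma 5 gives $K=C_{N,p}/\gamma$.

The converse is contained in Theorem 4, which we prove next. ∎

## 5. When there is a gap

### Theorem 4

Put $B=p/\gamma$ and $A=p-1-2B$. For $\xi\in\mathbb R\setminus\{0\}$, consider the competitors $u_t=x_1+t\sin(\xi x_1)$. Let
$$D(x,h)=\frac{\sin(\xi(x+h))-\sin(\xi x)}h .$$
Then $|D|\le|\xi|$ and $|h\partial_hD|\le2|\xi|$. Also $\langle D\rangle=0$ and $\langle D^2\rangle=h^{-2}(1-\cos\xi h)$.

Fix a direction with $a=|\theta_1|>0$. By symmetry we may assume $\theta_1=a$. Put $h_a=a^{1+B}$ and substitute $r=(aw)^B$. The measure $r^{\gamma-1}dr$ becomes $|\gamma|^{-1}a^p\,d(w^p)$. For small $t$, the condition $|\Delta_{r\theta}u_t|>r^b$ becomes
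$$w<1+tD(x_1,h_aw^B).$$

For small $t$, uniformly in $a$ and $x_1$, the right side takes values in $[\frac12,\frac32]$ and is a contraction there. So the condition reads $w<w_t$, where $w_t$ is the unique fixed point. With $D$ and $h\partial_hD$ evaluated at $(x_1,h_a)$,
$$w_t=1+tD+t^2B\,D\,h\partial_hD+o(t^2).$$
Moreover $|w_t-1-tD|\le Ct^2$ uniformly in $a$ and $x_1$. Since $e(u_t)=|\gamma|^{-1}\int a^p\langle w_t^p\rangle\,d\sigma$, dominated convergence gives
$$e(u_t)=e(\ell)+\frac{p\,t^2}{2|\gamma|}\Lambda(\xi)+o(t^2),$$
where
$$\Lambda(\xi)=\int a^ph_a^{-2}\big[A(1-\cos\xi h_a)+B\,\xi h_a\sin\xi h_a\big]\,d\sigma .$$
By Lemma 5, it suffices to find $\xi$ with $\Lambda(\xi)<0$.

*Case 1: $0<\gamma<2p'$, or equivalently $A<0$.* Here $B>0$ and $-A/B=2-\gamma/p'\in(0,2)$. Choose $z\in(0,2)$ slightly below this number, so that
$$A+Bz<0<A+Bz+z.$$
Let $G$ be a standard Gaussian variable and let $\psi(T)=1-e^{-T^2/2}$. For $\xi=TG$, the bracket in $\Lambda$ has expectation $A\psi(Th_a)+BTh_a\psi'(Th_a)$. Hence
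$$\int_0^\infty\mathbb E\Lambda(TG)\,\frac{dT}{T^{1+z}}=(A+Bz)\int_0^\infty\frac{\psi(T)}{T^{1+z}}\,dT\int a^{A+Bz+z-1}d\sigma<0 .$$
All integrals converge absolutely. So $\Lambda$ takes a negative value.

*Case 2: $N=1$ or $B=-1$.* Then $h_a=1$, and $\Lambda$ is a positive multiple of $A(1-\cos\xi)+B\xi\sin\xi$. This takes negative values because $B\ne0$.

*Case 3: $N=2$, $A\ge0$ and $B\ne-1$.* Use $h=h_a$ as the variable of integration. It ranges over $J=(0,1)$ or $J=(1,\infty)$. For some $c>0$,
$$\Lambda(\xi)=A\int_J(1-\cos\xi h)f(h)\frac{dh}h+B\xi\int_Jf(h)\sin\xi h\,dh,\qquad f(h)=\frac{c\,a^A}{\sqrt{1-a^2}},$$
where $a=h^{1/(1+B)}$. The first term is bounded: either $A=0$, or $f(h)/h$ is integrable.

Let $\chi$ be a smooth cutoff equal to $1$ near $h=1$. For a suitable $c'>0$, the function $f-c'\chi\,|h-1|^{-1/2}$ is integrable and of bounded variation on $J$. The Fresnel integral then gives
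$$\Lambda(\xi)=Bc'\sqrt{\pi\xi}\,\sin(\xi\pm\tfrac\pi4)+O(1)\qquad(\xi\to\infty),$$
where the sign depends on $J$. Again $\Lambda$ takes negative values. ∎

### Theorem 1 for $N=1$

Let $p=1$, $\gamma\ge2$, $b=\gamma+1$ and $n=\lceil\gamma/2\rceil$. Consider the sawtooth competitor
$$u(x)=bx-\frac\gamma n\lfloor nx\rfloor .$$
We have $\Delta_hu=bh-\gamma m/n$, where $m\in\{\lfloor nh\rfloor,\lfloor nh\rfloor+1\}$. By convexity, $bh-\gamma\le h^b$ for all $h>0$.

If $h\ge1$, then $m\ge n$, and
$$-1\le h-\gamma/n\le\Delta_hu\le bh-\gamma\le h^b.$$
So these $h$ do not contribute to $e(u)$.

If $\gamma/b<h<1$, then $m=n$ on a fraction $1-n(1-h)$ of the period, and there $0\le\Delta_hu\le h^b$. By Chebyshev's integral inequality for increasing functions,
$$e(u)\le\frac1\gamma-\int_{\gamma/b}^1h^{\gamma-1}\big(1-n(1-h)\big)\,dh\le\frac1\gamma\Big[1-\Big(1-\Big(\frac\gamma b\Big)^\gamma\Big)\Big(1-\frac n{2b}\Big)\Big].$$
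For $\gamma\ge2$ we have $(\gamma/b)^\gamma\le\frac49$ and $\frac n{2b}\le\frac13$. Therefore
$$e(u)\le\frac{17}{27\gamma}<\frac1{\gamma+1}.$$
Lemma 5 completes the proof. ∎

## 6. Large $|\gamma|$: proof of Theorem 3

We first take $N=6$. Fix a competitor $u=\ell+\phi$. Let $\Phi(z)=\sqrt{1+z^2}-1$, a convex function comparable to $\min\{z^2,|z|\}$. Put
$$S=\sup_{|h|\le2}\langle\Phi(\Delta_h\phi)\rangle,\qquad\bar P(r,s)=\int P(r\theta,s)\,d\sigma,$$
$$H(r,s)=\int\big\langle(|\Delta_{r\theta}u|-s)_+-(r|\theta_1|-s)_+\big\rangle\,d\sigma .$$
For either sign of $\gamma$, provided $b\ne0$,
$$|b|\,e(u)=\int_0^\infty s^{q-1}\bar P(s^\varepsilon,s)\,ds .\tag{6}$$
As $|\gamma|\to\infty$ we have $\varepsilon\to0$ and $q\to p$. At $\varepsilon=0$, the right side of (6) is convex in $u$. The next lemma controls the effect of varying the radius.

**Lemma 9.** *The derivative $\partial_rH$ exists and is continuous, and*
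$$|r\partial_rH(r,s)|\le C(r^2+r^{-2})S$$
*with an absolute constant $C$.*

*Proof.* We have
$$(|z|-s)_+=\int_{\mathbb R}\frac{1-\cos\tau s\cos\tau z}{\pi\tau^2}\,d\tau-s.$$
Hence, by (1),
$$H(r,s)=\int_{\mathbb R}\frac{\cos\tau s}{\pi\tau^2}\int\big[j_6(r|\tau|)-j_6(r|\tau e_1+\xi|)\big]\,d\mu_\tau(\xi)\,d\tau .$$

Let $m(\xi)=r\partial_r[j_6(r|\xi|)]$, $w(t)=(1+|t|)^{-3/2}$ and $C_r=C(r^2+r^{-2})$. The function $m$ is radial. It and its derivatives up to order two are bounded by $C_rw(\xi_1)$. Therefore $|\partial_1m(\tau e_1)|\le C_r\min\{|\tau|,w(\tau)\}$, and
$$\big|m(\tau e_1+\xi)-m(\tau e_1)-\partial_1m(\tau e_1)\sin\xi_1\big|\le C_r\min\{1,|\xi|^2\}\big(w(\tau)+w(\tau+\xi_1)\big).$$
Also $\min\{1,|\xi|^2\}\le C\int_{|k|<1}|e^{ik\cdot\xi}-1|^2dk$.

The lemma, including the differentiation under the integral sign, follows once we bound the next three quantities by $CS$, uniformly for $|k|<1$:
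$$T_1=\int\frac{\min\{|\tau|,w(\tau)\}}{\tau^2}\Big|\int\sin\xi_1\,d\mu_\tau\Big|\,d\tau,\qquad T_2=\iint\frac{w(\tau)}{\tau^2}|e^{ik\cdot\xi}-1|^2d\mu_\tau\,d\tau,$$
$$T_3=\iint\frac{w(\tau+\xi_1)}{\tau^2}|e^{ik\cdot\xi}-1|^2d\mu_\tau\,d\tau .$$

*Bound for $T_1$.* We have $\int\sin\xi_1\,d\mu_\tau=\langle\sin(\tau\Delta_{e_1}\phi)-\tau\Delta_{e_1}\phi\rangle$. Now use $|\sin y-y|\le2\min\{y^2,|y|\}$.

*Bound for $T_2$.* We have $\int|e^{ik\cdot\xi}-1|^2d\mu_\tau=\langle|e^{i\tau\Delta_k\phi}-1|^2\rangle$. Now use $\int w(\tau)\tau^{-2}|e^{i\tau z}-1|^2d\tau\le C\Phi(z)$.

*Bound for $T_3$.* Let $\beta(t)=(1-|t|^{1/2})_+$. It is convex on $(0,\infty)$, with $\beta''(a)=\frac14a^{-3/2}$ on $(0,1)$. Writing $\beta$ as a mixture of the tent functions $(a-|t|)_+$ gives
$$\hat\beta(\zeta)\ge\frac12\int_0^1\frac{1-\cos a\zeta}{\zeta^2}\,a^{-3/2}da\ge c\,w(\zeta).$$
Put $g_\tau(x)=e^{i\tau x_1}\big(e^{i\tau\phi(x+k)}-e^{i\tau\phi(x)}\big)$ and $x'=x+te_1$. By Parseval's identity,
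$$T_3\le C\int_{-1}^1\beta(t)\int_{\mathbb R}\big\langle g_\tau(x')\overline{g_\tau(x)}\big\rangle\frac{d\tau}{\tau^2}\,dt .$$
Let $I(x)$ be the interval with endpoints $u(x)$ and $u(x)+\Delta_k\phi(x)$. Then $g_\tau(x)/(i\tau)=\pm\int_{I(x)}e^{i\tau y}dy$. Plancherel's theorem gives
$$T_3\le C\int_{-1}^1\big\langle|I(x)\cap I(x')|\big\rangle\,dt .$$

Define
$$D(x)=|\Delta_k\phi(x)|+|B_1|^{-1}\int_{|h|<2}|\Delta_h\phi(x)|\,dh.$$
By Jensen's inequality, $\langle\Phi(D)\rangle\le CS$. If $I(x)$ meets $I(x')$, then
$$|t|\le|\phi(x')-\phi(x)|+|I(x)|+|I(x')|\le D(x)+D(x').$$
The last step follows by comparing both values of $\phi$ with its mean on $B_1(x)$. Since also $|I(x)\cap I(x')|\le\min\{D(x),D(x')\}$, we get
$$|I(x)\cap I(x')|\le D(x)\mathbf 1\{|t|\le2D(x)\}+D(x')\mathbf 1\{|t|\le2D(x')\}.$$
Thus $T_3\le C\langle\min\{D^2,D\}\rangle\le CS$. ∎

Now put $\varepsilon_1=\frac{p-1}{p+3}$ and assume $|\varepsilon|\le\varepsilon_1$. Then $q-1\ge3\varepsilon_1$ and $q\le 2p$. From here on, constants depend only on $p$.

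Choose $s_0\ge1$ such that $s^{3\varepsilon_1}-1\ge18s^{2\varepsilon_1}$ for $s\ge s_0$, and put $T=3s_0^{1+\varepsilon_1}$. Let $a(s)$ be the continuous function that equals $s^{q-1}$ on $[0,1]$, equals $1$ on $[1,T]$, is affine on $[T,2T]$, and vanishes on $[2T,\infty)$.

For $u=\ell$, the integrand in (6) vanishes when $s\ge1$. Therefore $|b|\,(e(u)-e(\ell))=E_1+E_2$, where
$$E_1=-\int_0^\infty a(s)\,(\partial_sH)(s^\varepsilon,s)\,ds,\qquad E_2=\int_1^\infty\big(s^{q-1}-a(s)\big)\bar P(s^\varepsilon,s)\,ds .$$
Here $\partial_sH$ is the right derivative of $H$ in its second variable. The function $H$ is bounded, and it is Lipschitz in that variable.

**Freezing the radius.** The chain rule and integration by parts give
$$E_1=\int_0^\infty a'(s)H(s^\varepsilon,s)\,ds+\varepsilon\int_0^\infty\frac{a(s)}s\,(r\partial_rH)(s^\varepsilon,s)\,ds .$$
Lemma 9 bounds the second term by $C|\varepsilon|S$. It also gives
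$$|H(s^\varepsilon,s)-H(1,s)|\le C|\varepsilon\log s|\,(s^{2\varepsilon_1}+s^{-2\varepsilon_1})S.$$
Since $H(1,s)$ is nonincreasing for $s\ge1$, we conclude that
$$E_1\ge(q-1)\int_0^1s^{q-2}H(1,s)\,ds-H(1,T)-C|\varepsilon|S.\tag{7}$$

**The first term of (7) is at least $cS$.** Let $\Psi(z)=(q-1)\int_0^1s^{q-2}(|z|-s)_+\,ds$. This function is convex, and $\Psi''\ge c$ on $\{\frac14\le|z|\le\frac34\}$. The term in question equals
$$\int\big\langle\Psi(\theta_1+\Delta_\theta\phi)-\Psi(\theta_1)-\Psi'(\theta_1)\Delta_\theta\phi\big\rangle\,d\sigma\ \ge\ c\int\varrho\,d\alpha .$$
Here $\varrho(h)=\langle\Phi(\Delta_h\phi)\rangle$, and $\alpha$ is the normalized restriction of $\sigma$ to $\{\frac13<|\theta_1|<\frac23\}$.

The measure $\alpha*\alpha$ is symmetric and absolutely continuous. So $\alpha^{*4}$ has a density bounded below near $0$, and some fixed convolution power of $\alpha$ has a density bounded below on the ball $B_4$. Since $\varrho(h+h')\le C(\varrho(h)+\varrho(h'))$, it follows that
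$$S\le C\int_{B_4}\varrho\,dh\le C\int\varrho\,d\alpha.$$

**The term $H(1,T)$ is at most $E_2$.** Let $s\ge1$ and $n=\lceil2s^{\varepsilon_1}\rceil\le3s^{\varepsilon_1}$. Since $n\ge2$ and $ns^\varepsilon\ge1$, a unit vector is a sum of $n$ vectors of length $s^\varepsilon$. The triangle inequality, averaged over rotations, gives $\bar P(1,ns)\le n\bar P(s^\varepsilon,s)$. Hence
$$\bar P(1,3s^{1+\varepsilon_1})\le3s^{\varepsilon_1}\bar P(s^\varepsilon,s).$$
Substituting $t=3s^{1+\varepsilon_1}$, we obtain
$$H(1,T)=\int_T^\infty\bar P(1,t)\,dt\le18\int_{s_0}^\infty s^{2\varepsilon_1}\bar P(s^\varepsilon,s)\,ds\le E_2 .$$

Combining these estimates gives
$$|b|\,(e(u)-e(\ell))\ge(c-C|\varepsilon|)S.$$
This is nonnegative when $|\gamma|\ge\gamma_0(p)$. Lemma 5 proves Theorem 3 for $N=6$.

**Higher dimensions.** Let $N>6$. The measure $\sigma$ is the average of $\sigma_V$ over all six-dimensional subspaces $V$. Polar coordinates and Fubini's theorem give
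$$\frac{F_\lambda(u,Q)}{|\mathbb S^{N-1}|}=\frac1{|\mathbb S^5|}\int\!\!\int_{V^\perp}F_\lambda\big(u|_{y+V},\,Q\cap(y+V)\big)\,dy\,dV,$$
where the functional on the right is the six-dimensional one.

Let $u_j\to\ell$ in $L^p(Q)$. Pass to a subsequence that realizes the lower limit of the energies and satisfies $\sum_j\|u_j-\ell\|_p^p<\infty$. For every $V$, this subsequence converges in $L^p$ on almost every slice. The slices are bounded and convex.

Let $\pi_V$ be the orthogonal projection on $V$. Fatou's lemma, Theorem A and the case $N=6$ give
$$\frac{K(N,p,\gamma)}{|\mathbb S^{N-1}|}\ge\frac{C_{6,p}}{|\gamma|\,|\mathbb S^5|}\int|\pi_Ve_1|^p\,dV=\frac1{|\gamma|}\int|\theta_1|^p\,d\sigma .$$
The opposite inequality follows from Lemma 5 with $u=\ell$. ∎

## 7. What remains open

We do not determine $K$ in the cases where we prove a gap. For $p=1$ and $\gamma>0$, the formula $C_{N,1}/(\gamma+1)$ is left undecided when $2\le N\le5$, and when $N=1$ and $\gamma<2$. For $p>1$, we do not know whether $6$ is the smallest dimension in Theorem 3, although Theorem 4 shows that at least $3$ is needed. We also do not know whether $2p'$ is the exact threshold in high dimension when $p>2$.
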